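\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Mainc}[Main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}

\title{Erratic spectral asymptotics for multidimensional Schr\"odinger operators with a Liouville quasi-periodic potential}
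\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every dimension $d\ge2$ the integrated density of states of a Schr\"odinger operator with a smooth almost periodic potential need not have a complete asymptotic expansion at high energy. For any Liouville frequency, the expansion breaks down for a generic quasi-periodic potential with bounded derivatives of all orders, at an order that depends only on $d$. The same is true for generic smooth limit-periodic potentials, and for the local density of states. For periodic potentials, and for a large class of almost periodic ones, complete expansions exist by theorems of Parnovski and Shterenberg.
\end{abstract}

\section{Introduction}
\subsection{Almost periodic Schr\"odinger operators.}

Let $C_b^\infty(\R^d)$ be the Fr\'echet space of real functions for which all the norms
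$\|V\|_r=\max_{|\beta|\le r}\sup|\partial^\beta V|$ are finite. For $V\in C_b^\infty(\R^d)$ we consider the operator
$$H_V=-\Delta+V\quad\text{on }L^2(\R^d).$$

\begin{definition}[Smooth almost periodic potentials]
Given an additive subgroup $\fM\subset\R$, let $\cP(\fM)$ be the closure in $C_b^\infty(\R^d)$ of the real trigonometric polynomials with frequencies in $\fM^d$. The elements of $\cP(\R)$ are called smooth almost periodic. Those of $\cP(\Q)$ are limit-periodic, and those of $\cP(\Z+\alpha\Z)$, $\alpha\notin\Q$, are quasi-periodic with frequency $\alpha$.
\end{definition}

An irrational number $\alpha$ is {\it Liouville} if for every $k$ there are infinitely many fractions with $|\alpha-p/q|\le q^{-k}$. A property is {\it generic} if it holds on a dense $G_\delta$ set.

\begin{definition}[Local and integrated density of states]
The local density of states $e_V(\lambda;x)$ is the value at $(x,x)$ of the (continuous) kernel of the spectral projection $1_{(-\infty,\lambda]}(H_V)$. For almost periodic $V$, the integrated density of states $N_V(\lambda)$ is the mean value of $e_V(\lambda;\cdot)$.
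\end{definition}

At its points of continuity, $N_V(\lambda)$ is the limit as $R\to\infty$ of $R^{-d}$ times the number of Dirichlet eigenvalues of $H_V$ below $\lambda$ in the cube $(-R/2,R/2)^d$, see \cite{Sh}.

\begin{definition}[Complete expansions]
A function $f$ has a complete expansion if there are constants $c_j$ such that for every $k$
\begin{equation}\label{exp}
f(\lambda)=\sum_{j=0}^k c_j\lambda^{d/2-j}+o(\lambda^{d/2-k}),\qquad\lambda\to+\infty.
\end{equation}
\end{definition}

In dimension one, $N_V$ has a complete expansion for every smooth almost periodic $V$. In higher dimensions Parnovski and Shterenberg \cite{PS12} proved this under additional hypotheses, recalled in \S\ref{known}. To our knowledge it has remained open whether any such hypothesis is needed. We show that one is. For $d\ge2$ and any Liouville frequency, a generic quasi-periodic potential has the following properties.

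\smallskip
$\bullet$ At arbitrarily high energies $\lambda$, a window of length $h$, polynomially small in $\lambda$, carries a density of states at least of order $\sqrt h$.

$\bullet$ The integrated density of states has no complete expansion.

$\bullet$ At a generic point of $\R^d$, the local density of states has no complete expansion.

\medskip
\noindent{\sc Plan of the paper and outline of the proofs.}
The results are stated in Section \ref{results}, together with the known ones and two open questions. Section \ref{prelim} fixes the notation for periodic operators.

\smallskip
The {\bf main idea} comes from the work of Dolgopyat, Fayad and Saprykina \cite{DFS} on random walks in a Liouville environment. They start from a dense class of explicit environments, the coboundaries. They add a perturbation that is negligible in the smooth topology but that, at a much larger scale, forms a well in which the walker is trapped. Trapping is expressed by an open condition at a single scale, so by Baire's theorem it happens at infinitely many scales. We follow this scheme with trigonometric polynomials in place of coboundaries. The Liouville property makes them indistinguishable from periodic potentials on the scale of the well. If a positive density of wells hold states of almost the same energy, then $N_V$ almost jumps.

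\smallskip
\noindent{\bf Why a fast particle can be trapped.}
The walker trapped in \cite{DFS} has no drift. A particle of energy $\lambda$ has speed $2\sqrt\lambda$, so we have to stop it first. Reflecting it in one step requires a frequency of size $\sqrt\lambda$, whose amplitude in a smooth potential is $O(\lambda^{-\infty})$. Instead we couple many momenta of the sphere $|\xi|^2=\lambda$ through short steps, of length $\lambda^{\beta}$ with $\beta$ as small as we like. This is possible because the sphere is connected when $d\ge2$. For a suitable choice of the couplings, one of the resulting states has zero velocity and positive effective mass, and a shallow well binds it. The essential point is that the size of the well is a power of $\lambda$ that does not depend on $\beta$, nor on the potential being perturbed.

\smallskip
\noindent{\bf Outline of the proofs.}
Section \ref{criterion} gives a criterion, in terms of quasimodes, for a steep increase of the density of states. In Section \ref{qp} we show that the criterion holds densely, assuming the main Proposition \ref{trap}. That proposition is proved in Section \ref{construction}. Section \ref{proofs} concludes.

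\section{Results}\label{results}

\subsection{Potentials with complete expansions.}\label{known}

The results of this subsection are quoted for comparison and are not used in the proofs.

\begin{theorem}[\cite{PS12,PS16}]\label{PS}
If $V$ is smooth and periodic, then $N_V$ and $e_V(\cdot\,;x)$ have complete expansions, in any dimension.
\end{theorem}

The same papers cover generic trigonometric polynomials. They also cover almost periodic potentials that are approximated fast enough by trigonometric polynomials whose frequencies satisfy conditions of Diophantine type. Parnovski and Shterenberg conjectured that, for the local density of states, the assumption $V\in C_b^\infty(\R^d)$ is enough. This is true on the line.

\begin{theorem}[\cite{GPS}]\label{GPS}
If $d=1$, then $e_V(\cdot\,;x)$ has a complete expansion for every $V\in C_b^\infty(\R)$.
\end{theorem}

For $N_V$, the one-dimensional expansion goes back to Shenk and Shubin in the periodic case and to Savin in the almost periodic case; see the history in \cite{PS12}.

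\subsection{Liouville and limit-periodic potentials.}

We say that a nondecreasing function $f$ is {\it $K$-steep at $\lambda$} if
\begin{equation}\label{steep}
f(\lambda+\lambda^{-K})-f(\lambda-\lambda^{-K})>\lambda^{-K/2}.
\end{equation}

\begin{Main}\label{A}
For every $d\ge2$ there is $K=K(d)\ge d$ with the following property. For any Liouville $\alpha$ there is a dense $G_\delta$ set $\mathcal G\subset\cP(\Z+\alpha\Z)$ such that every $V\in\mathcal G$ satisfies:

(a) {\bf (Integrated density of states)} $N_V$ is $K$-steep at arbitrarily large energies.

(b) {\bf (Local density of states)} For every $x$ in a dense $G_\delta$ subset of $\R^d$, the function $e_V(\cdot\,;x)$ is $K$-steep at arbitrarily large energies.
\end{Main}

\begin{Main}\label{B}
For $d\ge2$, properties (a) and (b) hold, with the same $K$, for a generic $V\in\cP(\Q)$.
\end{Main}

\begin{Mainc}\label{C}
Let $V$ and $x$ be as in Theorem \ref{A} or Theorem \ref{B}. Then neither $N_V$ nor $e_V(\cdot\,;x)$ satisfies \eqref{exp} with $k\ge(K+d)/2$, whatever the constants $c_j$.
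\end{Mainc}

\begin{proof}
The sum in \eqref{exp} has derivative $O(\lambda^{d/2-1})$. So \eqref{exp} would bound the left side of \eqref{steep} by $O(\lambda^{d/2-1-K})+o(\lambda^{-K/2})$. Since $K\ge d$, this is $o(\lambda^{-K/2})$.
\end{proof}

The same argument excludes expansions whose lower order terms contain other powers or logarithms. Since $\mathcal G$ is dense, the potential can be taken arbitrarily small.

\subsection{Open questions.}

Let $\T=\R/2\pi\Z$. The potentials of Theorem \ref{A} have the form $\Phi(x,\alpha x)$, where $\Phi$ is continuous on $\T^{2d}$ and smooth along the orbits. Our construction does not give smoothness of $\Phi$ across the orbits.

\begin{question}
Does $N_V$ have a complete expansion for every $\alpha$ when $\Phi\in C^\infty(\T^{2d})$?
\end{question}

Our exponent $K(d)$ is large, and we have not tried to optimize it.

\begin{question}
What is the largest $k$ for which $N_V$ satisfies \eqref{exp} for all smooth almost periodic $V$?
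\end{question}

\subsection{Other irregular potentials. A brief literature review.}

The closest earlier result is due to Galkowski, Parnovski and Shterenberg. They have announced in lectures examples of potentials in $C_b^\infty(\R^d)$, $d\ge2$, whose spectral function has no complete expansion. We have not seen their construction. As far as we know it does not concern almost periodic potentials or the integrated density of states. Almost periodicity is a real constraint here. Traps for different energies cannot be placed in different parts of space, so each one has to work on top of all the previous ones, which are much stronger.

Limit-periodic operators with very thin spectrum were constructed by Avila \cite{Av} and, in higher dimensions, by Damanik, Fillman and Gorodetski \cite{DFG}. Thinness alone does not contradict \eqref{exp}, because it may be visible only at scales $O(\lambda^{-\infty})$.

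Two ingredients of Section \ref{construction} are classical: the Bloch waves close to non-resonant plane waves (see \cite{Kar}), and the two-scale ansatz that reduces a band extremum to a harmonic oscillator (see \cite{AP}). We prove the quantitative versions that we need.

\section{Preliminaries}\label{prelim}

For $q\in\N$ and $B\ge1$, put $\Lambda=q^{-1}\Z^d$. Let $\mathcal T(q,B)$ be the set of real trigonometric polynomials $V$ with $\|V\|_0\le B$ whose frequencies belong to $\Lambda$ and have length at most $B$. Let $\mathfrak h=L^2(\R^d/2\pi q\Z^d)$ with the normalized measure. It has the orthonormal basis $e^{i\theta\cdot x}$, $\theta\in\Lambda$, and we refer to $\theta$ as a {\it mode}. Scalar products are linear in the first argument.

With $D=-i\nabla$, the Floquet fibers of $H_V$, $V\in\mathcal T(q,B)$, are
$$H(\xi)=|D+\xi|^2+V\quad\text{on }\mathfrak h,\qquad\xi\in\R^d.$$
The spectrum of $H(\xi)$ is discrete and depends only on $\xi$ modulo $\Lambda$. Let $H^\perp(\xi)$ be the compression of $H(\xi)$ to the modes $\theta\ne0$. If $\rho$ is large and $q^d\le\sqrt\rho$, comparison with $V=0$ shows that
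\begin{equation}\label{count}
H(\xi)\text{ and }H^\perp(\xi)\text{ have at most }\rho^{d+1}\text{ eigenvalues below }\rho^2+2.
\end{equation}
For any unit vector $y\in\R^d$ we also have
\begin{equation}\label{vel}
\|y\cdot(D+\xi)\phi\|^2\le\langle(H(\xi)+B)\phi,\phi\rangle .
\end{equation}

We use two standard facts of self-adjoint perturbation theory \cite{Kato}. First, if a group of eigenvalues is enclosed by a circle of radius $\gamma$ that stays at distance $\gamma/2$ from the spectrum, then a perturbation of norm $\eta\le\gamma/4$ moves their spectral projection by $O(\eta/\gamma)$. Second, consider an analytic family with fixed domain and compact resolvent that is uniformly bounded below. Its ordered eigenvalues are continuous and piecewise analytic, and their derivatives are expectations of the derivative of the family in unit eigenvectors.

\section{A localization criterion}\label{criterion}

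Let $O\subset\R^d$ be a ball. We say that {\bf $V$ satisfies condition $\mathcal C(\lambda,L,O)$} if there are functions $\psi_0,\psi_1,\ldots\in H^2(\R^d)$ of unit $L^2$ norm, with disjoint supports of diameter at most $2L$, such that
\begin{align}
&\|(H_V-\lambda)\psi_k\|\le2L^{-4d}\quad\text{for all }k;\tag{$\mathcal Ca$}\\
&\liminf_{R\to\infty}R^{-d}\,\#\{k:\operatorname{supp}\psi_k\subset(-R/2,R/2)^d\}\ge L^{-5d/4};\tag{$\mathcal Cb$}\\
&\|\psi_0\|_{L^2(O)}\ge L^{-d/2}.\tag{$\mathcal Cc$}
\end{align}

\begin{proposition}\label{crit}
Fix $O$ and $\kappa\ge1$, and let $K=3d\kappa/2$. Let $\rho$ be large, $L=\rho^\kappa$ and $\lambda\in[\rho^2,\rho^2+1]$. Suppose that $V$ satisfies $\mathcal C(\lambda,L,O)$, and that $V'\in\cP(\R)$ satisfies $\|V'-V\|_0\le L^{-4d}$. Then $N_{V'}$ is $K$-steep at $\lambda$, and so is $e_{V'}(\cdot\,;x)$ for some $x\in O$.
\end{proposition}

\begin{proof}
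Put $h=\lambda^{-K}$, so that $2^{-K}L^{-3d}\le h\le L^{-3d}$. Since the supports are disjoint,
$\|(H_{V'}-\lambda)\psi\|\le3L^{-4d}\|\psi\|$ on the span of the $\psi_k$. Hence the Dirichlet operator in a cube has at least as many eigenvalues within $h/2$ of $\lambda$ as there are supports in the cube. By $(\mathcal Cb)$,
$$N_{V'}(\lambda+h)-N_{V'}(\lambda-h)\ge L^{-5d/4}>\sqrt h.$$

Let $\mathsf P=1_{(\lambda-h,\lambda+h]}(H_{V'})$. Then $\|\psi_0-\mathsf P\psi_0\|\le3L^{-4d}/h\le L^{-d/2}/2$. By $(\mathcal Cc)$,
$$\int_O\big(e_{V'}(\lambda+h;x)-e_{V'}(\lambda-h;x)\big)dx=\|1_O\mathsf P\|_{\rm HS}^2\ge\|1_O\mathsf P\psi_0\|^2\ge L^{-d}/4 .$$
This exceeds $|O|\sqrt h$ when $\rho$ is large.
\end{proof}

\section{Quasi-periodic potentials}\label{qp}

The main construction provides a single trap in a periodic background.

\begin{proposition}[Main proposition]\label{trap}
For every $d\ge2$ there is $\kappa=\kappa(d)\ge1$ with the following property. Given $B\ge1$, $r\in\N$ and a ball $O$, there are $\delta>0$ and $\rho_0$ such that the following holds for $\rho\ge\rho_0$, $q\le\rho^\delta$, $V\in\mathcal T(q,B)$ and $L=\rho^\kappa$.

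For every $\lambda\in[\rho^2,\rho^2+1]$ outside a set of measure at most $1/10$, there are a real smooth function $w$ and a function $\psi\in H^2(\R^d)$ with $\|\psi\|=1$, both supported in $\{|x|\le L\}$, such that
$$\|w\|_r\le1/\rho,\qquad\|(H_{V+w}-\lambda)\psi\|\le L^{-4d},\qquad\|\psi\|_{L^2(O)}\ge L^{-d/2}.$$
\end{proposition}

We postpone its proof and first deduce that the criterion holds densely.

\begin{theorem}\label{dense}
Let $\fM=\Q$, or $\fM=\Z+\alpha\Z$ with $\alpha$ Liouville. Fix a trigonometric polynomial $V\in\cP(\fM)$, an integer $r$ and a ball $O$. Then for arbitrarily large $\rho$ there are $\lambda\in[\rho^2,\rho^2+1]$ and $\widetilde w\in\cP(\fM)$ such that $\|\widetilde w\|_r\le1/\rho$ and $V+\widetilde w$ satisfies $\mathcal C(\lambda,\rho^\kappa,O)$.
\end{theorem}

\begin{proof}
If $\fM=\Q$, then $V\in\mathcal T(q,B)$ for some fixed $q$ and $B$. Take $w,\psi$ from Proposition \ref{trap}. Let $\widetilde w$ be the sum of the translates of $w$ by $2\pi q\lceil L\rceil\Z^d$, and let the $\psi_k$ be the translates of $\psi$.

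Now let $V(x)=\Phi(x,\alpha x)$, where $\Phi$ is a trigonometric polynomial on $\T^{2d}$. There is $B$ such that $x\mapsto\Phi(x,\omega+px/q)$ belongs to $\mathcal T(q,B)$ whenever $\omega\in\T^d$ and $|\alpha-p/q|\le1$. Let $\delta$ be given by Proposition \ref{trap}. Since $\alpha$ is Liouville, there are fractions with arbitrarily large $q$ such that
$$|\alpha-p/q|\le L^{-6d},\qquad\text{where }\rho=q^{1/\delta},\quad L=\rho^\kappa .$$

Let $\ell=\lceil L\rceil$. By Rokhlin's lemma there is a compact subset of $\T$, of normalized measure at least $1/(2\ell)$, that is disjoint from its translates by $2\pi\alpha k$, $0<|k|<\ell$. A small open neighborhood $\Omega$ of this set has the same property, and after a translation $0\in\Omega$. Choose finitely many disjoint closed cubes $C_i\subset\Omega^d$, of diameter at most $L^{-5d}$, that cover at least half of the measure of $\Omega^d$. Call their centers $\omega_i$, and arrange that $\omega_0=0$.

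Apply Proposition \ref{trap} to each $V_i(x)=\Phi(x,\omega_i+px/q)$. By Markov's inequality there is one $\lambda$ that is admissible for a set $I$ of indices such that $0\in I$ and the cubes $C_i$, $i\in I$, carry at least half of the measure of $\bigcup C_i$. Let $w^{(i)},\psi^{(i)}$ be the corresponding functions. Choose continuous $\chi_i:\T^d\to[0,1]$, supported in $C_i$ and equal to $1$ on the concentric cube $C_i'$ of half the size. Put
$$\widetilde w(x)=\sum_{i\in I}\sum_{k\in\Z^d}\chi_i(2\pi\alpha k)\,w^{(i)}(x-2\pi k).$$
By the choice of $\Omega$, the centers $2\pi k$ of the nonzero terms are at least $2\pi\ell$ apart. So these terms have disjoint supports and $\|\widetilde w\|_r\le1/\rho$. If $\chi_i$ is replaced by a character $e^{im\cdot\omega}$, the inner sum becomes $e^{i\alpha m\cdot x}$ times a smooth $2\pi\Z^d$-periodic function. Approximating $\chi_i$ uniformly by trigonometric polynomials, we get $\widetilde w\in\cP(\fM)$.

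If $2\pi\alpha k\in C_i'$ and $|x|\le L$, then
$$|V(2\pi k+x)-V_i(x)|\le\|\nabla\Phi\|_\infty\big(L^{-5d}+L|\alpha-p/q|\big)\le L^{-4d}.$$
Hence for these $k$ and $i\in I$ the functions $\psi^{(i)}(\cdot-2\pi k)$ satisfy $(\mathcal Ca)$. By equidistribution their density is at least $c(d)\ell^{-d}$, which gives $(\mathcal Cb)$. The one with $k=0$ satisfies $(\mathcal Cc)$.
\end{proof}

\section{Perturbation of a periodic potential. The main construction}\label{construction}

This section proves Proposition \ref{trap}.

\subsection{The parameters.}

Let $J=6d+1$. Lemma \ref{expansion} below involves an integer $A\ge3$. It is obtained by counting the operations in a recursion of length $J$, and it depends only on $d$, not on the choices that follow. Put
\begin{equation}\label{param}
P=4A(J+1),\qquad\gamma=\rho^{-d(2P+5)},\qquad\eps=\gamma^4,\qquad\sigma=\eps^{2A},\qquad L=\sigma^{-3/2}.
\end{equation}
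Thus $L=\rho^\kappa$, where $\kappa$ depends only on $d$. The remaining parameters depend on $r$ and $B$. Put
$$G=\rho^{1/(4r+4)},\qquad\delta=\frac1{8(r+1)(d+1)},\qquad\text{so that }\ q^{d+1}\le\sqrt G .$$
Fix a multiple $M\ge4B$ of $B$, independent of $\rho$, such that $G^{-M/B}\le\eps^4$.

Below, $\rho$ is large. All constants, including those in $O(\cdot)$ and $o(\cdot)$, depend only on $d,B,r$ and the ball $O$.

\subsection{Non-resonant momenta.}

\begin{lemma}\label{net}
There are points $a_1,\dots,a_n$ on the sphere $|a|=\rho$, with $2n+1\le\rho^d$, and a tree with vertex set $\{1,\dots,n\}$, such that

(i) $|a_j\cdot\theta|\ge G$ for all $j$ and all $\theta\in\Lambda$ with $0<|\theta|\le M$;

(ii) $|a_i-a_j|\ge2G^2$ and $|a_i+a_j|\ge G$ for $i\neq j$;

(iii) the $a_j$ are $5G^2$-dense in the sphere, and $|a_i-a_j|\le10G^2$ if $ij$ is an edge.
\end{lemma}

\begin{proof}
Take a maximal $4G^2$-separated subset of the sphere, and the caps of radius $G^2$ around its points. We choose one point in each cap, successively. There are $O(q^d)$ vectors $\theta$ in (i). Each of them excludes a strip of width $O(qG)$ around a great sphere, hence a proportion $O(q/G)$ of the cap. The antipodes of the points already chosen are $2G^2$-separated, so the second condition in (ii) excludes a proportion $O(1/G)$. The total is $o(1)$, so the choice is possible.

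The closed balls of radius $5G^2$ around the $a_j$ cover the sphere, which is connected since $d\ge2$. So the graph that joins points at distance at most $10G^2$ is connected. We take a spanning tree.
\end{proof}

Let $|\xi-a_j|\le2$ for some $j$. By (i),
\begin{equation}\label{nonres}
\big||\xi+\theta|^2-|\xi|^2\big|\ge G\qquad\text{for }0<|\theta|\le M .
\end{equation}
Hence the compression of $H(\xi)$ to the modes $|\theta|\le M$ has exactly one eigenvalue $g(\xi)$ within $B$ of $|\xi|^2$. Let $\tilde u(\xi)$ be its unit eigenvector with positive mean.

Let $t_k$ be the norm of the part of $\tilde u$ on the modes $|\theta|>kB$, and $t_{-1}=1$. Multiplication by $V$ shifts modes by at most $B$, so the eigenvalue equation gives $(G-B)t_k\le Bt_{k-1}$ for $k\ge0$. By the choice of $M$,
\begin{equation}\label{quasi}
\|\tilde u(\xi)-1\|=O(1/G),\qquad\|(H(\xi)-g(\xi))\tilde u(\xi)\|\le\eps^3 .
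\end{equation}
Moreover $\nabla g(\xi)=2\langle(D+\xi)\tilde u,\tilde u\rangle=2\xi+O(1)$.

Let $\lambda\in[\rho^2,\rho^2+1]$, and let $y$ be in the unit ball of $a_j^\perp$. For $t=1+O(\rho^{-2})$, the function $g(t(a_j+y))$ has $t$-derivative $(2+o(1))\rho^2$ and $y$-gradient $O(1)$. So it takes the value $\lambda$ at a unique such $t$, and $\nabla_yt=O(\rho^{-2})$. We denote the resulting point $t(a_j+y)$ by $\xi_j(y,\lambda)$. Then
\begin{equation}\label{patch}
\xi_j(y,\lambda)=a_j+y+O(1/\rho)\quad\text{in the $C^1$ norm with respect to }y .
\end{equation}

\subsection{Removal of the accidental resonances.}

For $m\in\Z^n$ write $|m|=\sum|m_j|$, and let
$$\cZ=\Big\{m\in\Z^n:\ \sum_jm_j=1,\ |m|\le2P+1\Big\},\qquad\#\cZ\le\rho^{d(2P+1)}\le1/\gamma .$$
On $\cZ$ the number $|m|$ is odd. It equals $1$ exactly at the basis vectors $\mathbf e_j$, and all other elements have at least two nonzero entries. Given $\xi_1,\dots,\xi_n$, we write $\xi_m=\sum m_j\xi_j$.

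\begin{lemma}\label{generic}
For $\lambda\in[\rho^2,\rho^2+1]$ outside a set of measure at most $1/10$, there are points $\xi_j=\xi_j(y_j,\lambda)$ such that the interval $[\lambda-2\gamma,\lambda+2\gamma]$ contains

(a) at most one eigenvalue of each $H(\xi_j)$, counted with multiplicity;

(b) no eigenvalue of $H(\xi_m)$, for $m\in\cZ$ with $|m|>1$.
\end{lemma}

\begin{proof}
Choose $\lambda,y_1,\dots,y_n$ independently and uniformly. It suffices to show that (a) and (b) fail with probability $o(1)$.

\smallskip
\noindent{\bf Step 1.} Fix $j$ and $y_j$, and put $a=a_j+y_j$. If (a) fails for $j$, then the corresponding spectral subspace contains a nonzero vector of zero mean. So $H^\perp(\xi_j)$ has an eigenvalue within $2\gamma$ of $\lambda$.

Write $\xi_j=a/s$ and use $s=1+O(\rho^{-2})$ as the parameter in place of $\lambda=g(a/s)$. We have $|d\lambda/ds|\le3\rho^2$ and
$$s\big(H(a/s)-|a/s|^2\big)=2a\cdot D+s(|D|^2+V).$$
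Let $\nu_k(s)$ be the ordered eigenvalues of the compression of this operator to the modes $\theta\ne0$. The number $\nu(s)=s(g(a/s)-|a/s|^2)$ is an eigenvalue of its compression to the modes $|\theta|\le M$. By \eqref{quasi},
$$\nu'=\langle(|D|^2+V)\tilde u,\tilde u\rangle\le B+1 .$$
Suppose that $|\nu_k-\nu|\le1$. A unit eigenvector for $\nu_k$ is then an eigenvector of $H^\perp(\xi_j)$ with eigenvalue $|\xi_j|^2+O(1)$. By \eqref{nonres}, its part on the modes $0<|\theta|\le M$ has norm $O(1/G)$. Hence
$$\nu_k'\ge M^2/2-B\ge B+2 .$$
Thus $(\nu_k-\nu)'\ge1$ wherever $|\nu_k-\nu|\le1$. It follows that the set $\{|\nu_k-\nu|\le4\gamma\}$ is an interval of length at most $8\gamma$. By \eqref{count}, at most $\rho^{d+1}$ indices $k$ are relevant. So (a) fails with probability at most $24n\gamma\rho^{d+3}=o(1)$.

\smallskip
\noindent{\bf Step 2.} Let $\mathcal B_\lambda$ be the set of $\xi$ such that $H(\xi)$ has an eigenvalue within $2\gamma$ of $\lambda$. It is $\Z^d$-periodic. By \eqref{count} and Fubini's theorem, the average over $\lambda$ of $|\mathcal B_\lambda\cap[0,1]^d|$ is at most $4\gamma\rho^{d+1}$.

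Fix $\lambda$ and $m$ with $|m|>1$, and pick $i\ne j$ with $m_im_j\ne0$. By Lemma \ref{net}(ii) there is a unit vector $e\in a_j^\perp$ with $|e\cdot a_i|\ge G/2$. Write $y_j=y_j'+\tau e$ with $y'_j\perp e$, and freeze all variables except $(y_i,\tau)\in a_i^\perp\times\R$. By \eqref{patch}, the map $(y_i,\tau)\mapsto\xi_m$ differs from the linear map $m_iy_i+m_j\tau e$ by a map with Lipschitz constant $O(1/\rho)$. The inverse of the linear map has norm $O(\rho/G)$. So our map is injective and its inverse is $\rho$-Lipschitz. Therefore, given $\lambda$, the law of $\xi_m$ has density $O(\rho^d)$, and it is supported in a ball of radius $O(1)$.

It follows that $\xi_m\in\mathcal B_\lambda$ with probability $O(\gamma\rho^{2d+1})$. The sum over $m\in\cZ$ is $O(\rho^{1-2d})$.
\end{proof}

From now on $\lambda$ and the $\xi_j$ are as in Lemma \ref{generic}, and $\tilde u_j=\tilde u(\xi_j)$. By \eqref{quasi}, $H(\xi_j)$ has a simple eigenvalue within $\eps^3$ of $\lambda$, with a unit eigenvector $u_j$ such that $\|u_j-\tilde u_j\|\le\eps^2$. Using also \eqref{vel}, we get
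\begin{equation}\label{uj}
|\langle u_j,u_i\rangle|\ge1/2,\qquad v_j:=2\langle(D+\xi_j)u_j,u_j\rangle=2a_j+O(1).
\end{equation}

\subsection{A state with zero velocity.}

\noindent{\bf The weights.}
For an edge $ij$ put $v_{ij}=(v_i+v_j)/2$, and let $\bar v$ be the average of the $v_{ij}$ over the $n-1$ edges. Then $|\bar v|\le3\rho$. By Lemma \ref{net}(iii), the convex hull of the $v_{ij}$ contains the ball of radius $\rho$. Triangulating this hull, we obtain probability vectors $(\tau_{ij}(z))$, depending continuously on $z\in\R^d$, $|z|\le1$, such that $\sum\tau_{ij}(z)v_{ij}=(10z-\bar v)/9$. Put
$$s_{ij}=\frac1{20(n-1)}+\frac9{20}\tau_{ij}(z),\qquad\pi_j=\sum_is_{ij},\qquad T_{ij}=\frac{s_{ij}}{\sqrt{\pi_i\pi_j}},$$
with $s_{ij}=0$ if $ij$ is not an edge. Then
\begin{equation}\label{weights}
\sum_j\pi_j=1,\qquad\pi_j\ge\frac1{20n},\qquad\sum_j\pi_jv_j=z .
\end{equation}
For $f\in\mathbb C^n$, the Cauchy--Schwarz inequality along the tree gives
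$$\langle(1-T)\sqrt\pi f,\sqrt\pi f\rangle=\sum_{\rm edges}s_{ij}|f_i-f_j|^2\ge\frac1{20n^2}\max_{i,j}|f_i-f_j|^2 .$$
So $T\sqrt\pi=\sqrt\pi$, and all the other eigenvalues of $T$ are at most $1-1/(20n^2)$.

\medskip
\noindent{\bf The coupling potential.}
Define the real trigonometric polynomial
$$W(x)=\sum_{i,j}\beta_{ij}e^{i(\xi_i-\xi_j)\cdot x},\qquad\beta_{ij}=\frac{T_{ij}}{\langle u_j,u_i\rangle}.$$
We have $\sum|\beta_{ij}|\le4n$, and the frequencies of $W$ have length at most $11G^2$. Hence
\begin{equation}\label{Wnorm}
\|W\|_r=O(nG^{2r})=O(n\sqrt\rho).
\end{equation}

We model $H_{V+\eps W}$ on the space $\mathfrak H=\bigoplus_{m\in\cZ}\mathfrak h$ by the self-adjoint operator $\cH=\cH^0+\eps\cW$, where
$$(\cH^0\phi)_m=H(\xi_m)\phi_m,\qquad(\cW\phi)_m=\sum_{i,j}\beta_{ij}\phi_{m-\mathbf e_i+\mathbf e_j}.$$
Components with index outside $\cZ$ are taken to be zero. Note that $\|\cW\|\le4n$. The {\it velocity} $\cV=(\cV_1,\dots,\cV_d)$ acts as $2(D+\xi_m)$ on the $m$-th component. Let $U^0$, respectively $\widetilde U$, be the unit vector whose component at $\mathbf e_j$ is $\sqrt{\pi_j}\,u_j$, respectively $\sqrt{\pi_j}\,\tilde u_j$, and whose other components vanish.

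\begin{lemma}[Main technical lemma]\label{rest}
For some $z$, the operator $\cH$ has a simple eigenvalue $E=\lambda+O(\eps)$, at distance at least $\eps^2$ from the rest of its spectrum, whose unit eigenvector $U$ satisfies
\begin{equation}\label{zero}
\|U-\widetilde U\|\le2\gamma^2,\qquad\langle\cV U,U\rangle=0 .
\end{equation}
Let $\cR$ be equal to $(\cH-E)^{-1}$ on $U^\perp$, with $\cR U=0$. Then the quadratic form
$$Q(y)=|y|^2-\langle\cR(y\cdot\cV)U,(y\cdot\cV)U\rangle,\qquad y\in\R^d,$$
satisfies $|y|^2\le Q(y)\le\eps^{-3}|y|^2$.
\end{lemma}

\begin{proof}
We use repeatedly that $\eps=\gamma^4$ and that $\rho,n\le\gamma^{-1/10}$.

By Lemma \ref{generic}, $\cH^0$ has $n$ eigenvalues within $\eps^3$ of $\lambda$, and no others within $2\gamma$. Let $\Pi$ be their spectral projection. In the basis formed by the $u_j$, the matrix of $\Pi\cW\Pi$ is $T$.

The operator $\cH$ has exactly $n$ eigenvalues within $\gamma$ of $\lambda$, and they are within $5n\eps$ of $\lambda$. Their spectral projection $\Pi'$ satisfies $\|\Pi'-\Pi\|=O(n\eps/\gamma)$. Therefore
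$$(\cH-\lambda)\Pi'=\Pi'(\cH-\lambda)\Pi+\Pi'(\cH-\lambda)(\Pi'-\Pi)=\eps\big(\Pi\cW\Pi+O(n^2\gamma^3)\big).$$
The error in the bracket is much smaller than the gap $1/(20n^2)$ of $T$. So the largest of these $n$ eigenvalues, $E$, is simple and equals $\lambda+\eps(1+o(1))$. It is at distance at least $\eps/(40n^2)\ge\eps^2$ from the rest of the spectrum. With a suitable phase its eigenvector satisfies $\|U-U^0\|=O(n^4\gamma^3)$, which is at most $\gamma^2$. Since $\|U^0-\widetilde U\|\le\eps^2$, the first part of \eqref{zero} follows.

Let $|y|=1$. By \eqref{vel}, $\|(y\cdot\cV)U\|\le3\rho$ and $\|(y\cdot\cV)\Pi\|\le3\rho$. Hence, by \eqref{weights},
$$\langle\cV U,U\rangle=\langle\cV U^0,U^0\rangle+O(\rho\gamma^2)=z+o(1).$$
Since $E$ is simple, $z\mapsto z-\langle\cV U,U\rangle$ is a continuous map of the unit ball into itself. We take for $z$ a fixed point, given by Brouwer's theorem. This proves \eqref{zero}.

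The vector $\phi=(y\cdot\cV)U$ is now orthogonal to $U$. Some $j$ satisfies $y\cdot v_j\ge\rho$, so
$$\|\Pi'\phi\|\ge\Big(\sum_j\pi_j(y\cdot v_j)^2\Big)^{1/2}-O(\rho\gamma^2)\ge n^{-1/2}.$$
Since $E$ is the largest of the $n$ eigenvalues, $-\cR\ge1/(10n\eps)$ on the orthogonal complement of $U$ in the range of $\Pi'$. On the kernel of $\Pi'$ we have $\|\cR\|\le2/\gamma$. Thus
$$1\le\frac1{10n^2\eps}-\frac{18\rho^2}\gamma\le Q(y)\le1+9\rho^2\eps^{-2}\le\eps^{-3}.\qedhere$$
\end{proof}

To control the truncation to $\cZ$ we use a weighted norm. Let $\Theta$ multiply the components with $|m|=2k+1$ by $\eps^{-k/2}$, and put $\|\phi\|_*=\|\Theta\phi\|$.

\begin{lemma}\label{weighted}
We have $\|U\|_*\le2$ and $\|\cV_lU\|_*\le\eps^{-1}$. The operators $\cR$ and $\cV_l\cR$ have norm at most $\eps^{-3}$ with respect to $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Suppose that $(\cH-E)\phi=f$. On the components with $|m|>1$, the operator $\cH^0-E$ has an inverse of norm at most $1/\gamma$. Also $\|\Theta\cW\Theta^{-1}\|\le4n\eps^{-1/2}$, because $\cW$ changes $|m|$ by at most $2$. So
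$$\|\phi\|_*\le\|\phi\|+\gamma^{-1}\big(\|f\|_*+4n\gamma^2\|\phi\|_*\big),$$
and hence $\|\phi\|_*\le2\|\phi\|+2\gamma^{-1}\|f\|_*$. Applying \eqref{vel} to $\Theta\phi$ gives $\|\cV_l\phi\|_*=O(\rho)(\|\phi\|_*+\|f\|_*)$.

We use these bounds first with $\phi=U$ and $f=0$. We then use them with $\phi=\cR\phi'$ and $f=\phi'-\langle\phi',U\rangle U$, noting that $\|\phi\|\le\eps^{-2}\|\phi'\|$ and $\|f\|_*\le3\|\phi'\|_*$.
\end{proof}

\subsection{The well.}

We now add the well $\sigma^4|x|^2$ and introduce the slow variable $X=\sigma x$. For an $\mathfrak H$-valued function $F(X)$, put
$$[F](x)=\sum_{m\in\cZ}e^{i\xi_m\cdot x}\,\big(F(\sigma x)\big)_m(x).$$
By the chain rule,
\begin{equation}\label{twoscale}
(H_{V+\eps W}+\sigma^4|x|^2-E)[F]=[\mathcal LF]+\eps\sum_{i,j}\beta_{ij}e^{i(\xi_i-\xi_j)\cdot x}[F^{ij}],
\end{equation}
where
$$\mathcal L=(\cH-E)+\sigma\,\cV\cdot D_X+\sigma^2(|D_X|^2+|X|^2).$$
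Here $F^{ij}$ is the part of $F$ on the components $m$ such that $m+\mathbf e_i-\mathbf e_j\notin\cZ$. All of these have $|m|=2P+1$.

Consider the harmonic oscillator $\mathcal O=Q(D_X)+|X|^2$. Write $Q$ also for the matrix of the form, so that $1\le Q\le\eps^{-3}$. The ground state and the lowest eigenvalue of $\mathcal O$ are
$$f_0(X)=\pi^{-d/4}(\det Q)^{-1/8}e^{-X\cdot Q^{-1/2}X/2},\qquad\mu_2=\operatorname{tr}Q^{1/2},$$
and its spectral gap is at least $2$. By {\it Hermite functions} we mean the usual orthonormal eigenfunctions of $\mathcal O$, in coordinates that diagonalize $Q$. The operators $X_l$ and $D_{X_l}$ raise their degree by at most one. In bounded degree these operators have norms $O(\eps^{-1})$ and $O(1)$ respectively.

\begin{lemma}\label{expansion}
There are $F=\sum_{k=0}^J\sigma^kF_k$, with $F_0=f_0U$, and $\mu=\sum_{k=2}^J\sigma^k\mu_k\in\mathbb C$, with the following properties. Each $F_k$ is a combination of Hermite functions of degree bounded in terms of $d$, with coefficients in the domain of $\cH$. For some $A=A(d)\ge3$:

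(a) $|\mu_k|\le\eps^{-A}$, and the coefficients of $F_k$ and of $\cV_lF_k$ have $\|\cdot\|_*$-norm at most $\eps^{-A}$;

(b) the coefficients of $(\mathcal L-\mu)F$ have norm at most $\sigma^{J+1}\eps^{-A}$.
\end{lemma}

\begin{proof}
Terms with a negative index are zero. The coefficient of $\sigma^k$ in $(\mathcal L-\mu)F$ vanishes if
$$(\cH-E)F_k=S_k:=-\cV\cdot D_XF_{k-1}-(|D_X|^2+|X|^2)F_{k-2}+\sum_{i=2}^k\mu_iF_{k-i}.$$
We set $F_k=f_kU+\cR S_k$, with scalar functions $f_k$ to be chosen. This solves the equation provided that $\langle S_k(X),U\rangle=0$ for all $X$.

For $k=0$ this condition is empty, and for $k=1$ it follows from \eqref{zero}. For $k\ge2$ it does not involve $f_{k-1}$, again by \eqref{zero}. The function $f_{k-2}$ enters through $F_{k-2}$, and through the term $-\cR\,\cV U\cdot D_Xf_{k-2}$ of $F_{k-1}$. By the definition of $Q$, the condition for $k=2$ is $(\mathcal O-\mu_2)f_0=0$, which holds. For $3\le k\le J$ it reads
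$$(\mathcal O-\mu_2)f_{k-2}=\mu_kf_0+r_k,$$
where $r_k$ is determined by $f_0,\dots,f_{k-3}$ and $\mu_2,\dots,\mu_{k-1}$. We take $\mu_k=-\langle r_k,f_0\rangle$ and solve for $f_{k-2}\perp f_0$. Finally we put $f_{J-1}=f_J=0$.

In this recursion $\cV$ is applied only to $U$ and to vectors in the range of $\cR$. So, by Lemma \ref{weighted}, all the quantities are obtained by a number of sums, products and linear operations that depends only on $d$, from data and operators of norm $O(\eps^{-3})$. This proves (a). The remaining terms of $(\mathcal L-\mu)F$ carry a factor $\sigma^{J+1}$ and are of the same kind, which proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{trap}.}

Let $\Psi=[F]$, with $F$ as in Lemma \ref{expansion}.

\medskip
\noindent{\bf Step 1. The error.}
Let $f$ be a Hermite function of bounded degree, so that $\|f\|_{H^d}=O(1)$. Let $\phi\in\mathfrak H$. On each period cell we bound $f(\sigma x)$ by its supremum, and we sum over the cells using Sobolev's inequality and $\sigma q\le1$. This gives
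\begin{equation}\label{transfer}
\|[f\phi]\|_{L^2(\R^d)}\le C\sigma^{-d/2}\sum_m\|\phi_m\|\le C\sigma^{-d/2}\gamma^{-1/2}\|\phi\| .
\end{equation}
By Lemma \ref{expansion}(a), the coefficients of $F^{ij}$ have norm $O(\eps^{P/2-A})=O(\sigma^{J+1}\eps^{-A})$. Since $\sigma\eps^{-A}=\eps^A$, Lemma \ref{expansion}(b), \eqref{twoscale} and \eqref{transfer} yield
\begin{equation}\label{error}
\|(H_{V+\eps W}+\sigma^4|x|^2-E-\mu)\Psi\|\le\sigma^{J-d/2}.
\end{equation}
By symmetry of the operator, the left side does not increase when $\mu$ is replaced by its real part. So we may assume that $\mu$ is real.

\medskip
\noindent{\bf Step 2. The size of $\Psi$.}
By \eqref{zero} and Lemma \ref{expansion}(a), the coefficients of $F-f_0\widetilde U$ have norm $O(\gamma^2)$. Moreover
$$[f_0\widetilde U](x)=f_0(\sigma x)\,u(x),\qquad u(x)=\sum_j\sqrt{\pi_j}\,e^{i\xi_j\cdot x}\tilde u_j(x).$$
The trigonometric polynomial $u$ has polynomially many frequencies $\xi_j+\theta$, $|\theta|\le M$, and its coefficients have $\ell^2$ norm $1$. Its frequencies are $1/q$-separated, and those with different $j$ are $G^2$-separated. The Fourier transform of $f_0^2$ is bounded by $e^{-|\cdot|^2/4}$, so the cross terms in $\|[f_0\widetilde U]\|^2$ are negligible. With \eqref{transfer} we obtain
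\begin{equation}\label{size}
\|\Psi\|=(1+o(1))\,\sigma^{-d/2}.
\end{equation}

Next, fix a nonzero smooth function $0\le\zeta\le1$ supported in $O$. By \eqref{quasi}, $\tilde u_j=1+O(q^{d/2}/G)$ uniformly. In $\int\zeta|u|^2$ the terms that involve two different indices $j$ are negligible, because $G$ is a positive power of $\rho$ and $\hat\zeta$ decays rapidly. Hence $\|u\|_{L^2(O)}\ge c>0$. On $O$ we have $f_0(\sigma x)=(1+o(1))f_0(0)$. Hermite functions of bounded degree are bounded by $Cf_0(0)$, so the $L^2(O)$ norm of $[F-f_0\widetilde U]$ is at most $Cf_0(0)q^{d/2}\gamma^{3/2}$. Therefore
\begin{equation}\label{local}
\|\Psi\|_{L^2(O)}\ge cf_0(0)/2\ge\eps^d .
\end{equation}

\medskip
\noindent{\bf Step 3. The cutoff.}
Let $\chi$ be a smooth function, supported in the unit ball and equal to $1$ for $|x|\le1/2$. Put
$$w(x)=\chi(x/L)\big(\eps W(x)+\sigma^4|x|^2+\lambda-E-\mu\big),$$
and let $\psi$ be the normalization of $\chi(2x/L)\Psi(x)$. Since $\sigma^4L^2=\sigma$, \eqref{Wnorm} gives
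$$\|w\|_r=O(\eps n\sqrt\rho+\sigma+\eps)\le1/\rho .$$

The Hermite functions in $F$ and their derivatives are $O(e^{-\eps^2|X|^2/4})$. For $|x|\ge L/4$ we have $\eps|X|\ge\eps^{1-A}/4$. So, by Lemma \ref{expansion}(a), the $L^2$ norms of $\Psi$ and $\nabla\Psi$ on $\{|x|\ge L/4\}$ are smaller than any power of $1/\rho$. Hence the cutoff has a negligible effect on \eqref{error} and \eqref{size}. On the support of $\psi$ we have $\chi(x/L)=1$. Thus
$$\|(H_{V+w}-\lambda)\psi\|\le2\sigma^J\le\sigma^{6d}=L^{-4d}.$$
Finally, \eqref{size}, \eqref{local} and $A\ge3$ give
$$\|\psi\|_{L^2(O)}\ge\tfrac12\eps^d\sigma^{d/2}\ge\sigma^{3d/4}=L^{-d/2}.$$
This proves Proposition \ref{trap}. \hfill$\Box$

\section{Proofs of the main theorems}\label{proofs}

We prove Theorems \ref{A} and \ref{B} together. Let $\fM$ be as in Theorem \ref{dense}, and let $K=3d\kappa/2$, with $\kappa$ from Proposition \ref{trap}.

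Let $k\in\N$, and let $O$ be a ball with rational center and radius. Consider the set of $V\in\cP(\fM)$ for which there are $\lambda>k$ and $x\in O$ such that $N_V$ and $e_V(\cdot\,;x)$ are both $K$-steep at $\lambda$. Let $\mathcal G_{k,O}$ be its interior. By Theorem \ref{dense} and Proposition \ref{crit}, every neighborhood of a trigonometric polynomial of $\cP(\fM)$ meets $\mathcal G_{k,O}$. So $\mathcal G_{k,O}$ is open and dense. By Baire's theorem,
$$\mathcal G=\bigcap_{k,O}\mathcal G_{k,O}$$
is a dense $G_\delta$ subset of $\cP(\fM)$.

Every $V\in\mathcal G$ satisfies (a). For each $k$, the set of $x$ such that $e_V(\cdot\,;x)$ is $K$-steep at some $\lambda>k$ is open, because $e_V(\lambda;\cdot)$ is continuous. It meets every rational ball, so it is dense. The intersection of these sets over $k$ gives (b). \hfill$\Box$

\end{document}
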